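\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator*{\wlim}{w-lim}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{conjecture}[theorem]{\bf Conjecture}

\begin{document}

\title[Commutators on $\cC_1$]{An elementary proof of the commutator theorem for operators on the trace class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Sukochev and Yu showed that the $\cC_1$-strictly singular operators on the trace class $\cC_1$ form the largest proper ideal of $\cB(\cC_1)$, and that the non-commutators in $\cB(\cC_1)$ are exactly the nonzero multiples of the identity perturbed by members of this ideal. Their proof rests on an extension of Arazy's decomposition theorem. We give a short, self-contained proof, over the real or the complex field, which needs no decomposition theorem. One diagonalization of scalar matrix coefficients identifies the ideal, and one explicit formula produces all the commutators.
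\end{abstract}

\maketitle

\section{Introduction}

\subsection{Commutators on Banach spaces}

The basic obstruction to writing an element of a Banach algebra as a commutator $[a,b]=ab-ba$ was found by Wintner \cite{Wintner} and Wielandt \cite{Wielandt}.

\begin{theorem}\label{win}
If $\mathcal A\neq\{0\}$ is a real or complex Banach algebra with unit $1$, then $[a,b]\neq 1$ for all $a,b\in\mathcal A$.
\end{theorem}

Let $\cB(X)$ be the algebra of bounded operators on a Banach space $X$. Passing to a quotient, one sees that $\lambda I+S$ is never a commutator in $\cB(X)$ when $\lambda\ne0$ and $S$ lies in a proper closed ideal. Brown and Pearcy \cite{BP} proved that there are no other non-commutators on $\ell_2$. The same was shown for $\ell_p$, $1<p<\infty$, by Apostol \cite{Apostol}, for $\ell_1$ by Dosev \cite{Dosev}, for $\ell_\infty$ by Dosev and Johnson \cite{DJ}, and for $L_p(0,1)$, $1\le p<\infty$, by Dosev, Johnson and Schechtman \cite{DJS}. All these are instances of the following conjecture from \cite{DJ}.

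\begin{conjecture}
Suppose that $X$ is isomorphic to its $c_0$-sum or to its $\ell_p$-sum for some $1\le p\le\infty$, and that $\cB(X)$ has a largest proper ideal. Then each non-commutator in $\cB(X)$ differs from a nonzero multiple of $I$ by an element of that ideal.
\end{conjecture}

Cheng and Yu \cite{CY} confirmed the conjecture for the Schatten classes $\cC_p$, $1<p<\infty$. The trace class $\cC_1$ was settled by Huang, Sukochev and Yu \cite[Theorem 1.3]{HSY}. Our purpose is to give a simple proof of their theorem. An operator on $\cC_1$ is called \emph{$\cC_1$-strictly singular} if it is not bounded below on any subspace isomorphic to $\cC_1$.

\begin{theorem}\label{main}
The $\cC_1$-strictly singular operators form the largest nontrivial ideal of $\cB(\cC_1)$. The commutators in $\cB(\cC_1)$ are precisely the operators $T$ for which there is no scalar $\lambda\neq0$ making $T-\lambda I$ $\cC_1$-strictly singular.
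\end{theorem}

\subsection{The method and its relation to earlier work}

The only previous proof known to us is that of \cite{HSY}. There, Arazy's decomposition theorem \cite{Arazy81} is extended so as to approximate an arbitrary operator, in norm and on a copy of $\cC_1$, by an operator of tensor form. It follows that $\cC_1$ is complementably homogeneous (as first proved in \cite[Theorem 5.4]{Arazy81}), and that a $\cC_1$-strictly singular operator has arbitrarily small norm on well complemented copies of $\cC_1$. The commutators are then obtained from separate criteria taken from \cite{Dosev,CJZ}.

We use none of these results. The proof has three steps.

\begin{itemize}
\item {\bf Diagonalization} (Section \ref{sec:diag}). Every operator has a compression which is asymptotically scalar, and the scalar is an iterated limit of matrix coefficients. For coordinate compressions this goes back to Arazy \cite{Arazy80b}; see also \cite[Section 6]{HSY}. The use of the triangular projection to identify two such limits comes from the same sources. We allow the coefficients to be taken against arbitrary weakly null sequences, and this freedom is what replaces the decomposition theorem.

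\item {\bf The largest ideal} (Section \ref{sec:ideal}). If the identity does not factor through $T$, then all these iterated limits vanish. We deduce that $T$ is small on a suitable average of matrix units. Only a single such vector is needed, so no estimate for $T$ on a copy of $\cC_1$ is required.

\item {\bf Commutators} (Section \ref{sec:comm}). Since $\cC_1$ contains complemented $\ell_1$-sums of copies of itself, a small \emph{compression} of $T$ already makes $T$ a commutator. The formula uses the shifts of \cite{BP,Apostol} in the form given in \cite[Lemma 3 and Corollary 7]{Dosev}. It applies both to the operators in the ideal and to those which are not scalar modulo the ideal.
\end{itemize}

Apart from Theorem \ref{win}, we quote only the classical facts (a) and (b) below. Further credits are given where the ideas are used. The other results of \cite{HSY}, on general quasi-Banach ideals and their triangular parts, are not considered here.

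\section{Preliminaries}

Let $H=\ell_2$, real or complex, with inner product $(\cdot|\cdot)$ and unit vector basis $(e_n)$, and let $e_{ij}=(\cdot|e_j)e_i$. We write $\norm{\cdot}_1$ and $\norm{\cdot}_2$ for the trace and Hilbert--Schmidt norms. Let $p_N$ be the projection onto the first $N$ coordinates of $H$, and put
\[
q_N=1-p_N,\qquad Q_Nx=q_Nxq_N\quad(x\in\cC_1).
\]
The operator $x-Q_Nx$ has rank at most $2N$, so
\begin{equation}\label{rank}
\norm{x-Q_Nx}_1\le\sqrt{2N}\,\norm{x}_2 .
\end{equation}
We use the following two facts.
\begin{itemize}
\item[(a)] If $w_1,w_2,\dots$ are partial isometries on $H$ with mutually orthogonal ranges, then $\sum_n\norm{w_n^*xw_n}_1\le\norm{x}_1$ for all $x\in\cC_1$ (the pinching inequality; see \cite[Chapter III]{GK}).
\item[(b)] The triangular projection, which fixes $e_{ij}$ for $i\le j$ and annihilates $e_{ij}$ for $i>j$, is unbounded on the linear span of the $e_{ij}$ in $\cC_1$ \cite{KP}.
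\end{itemize}

Following \cite[Section 5]{DJ}, put
\[
\cM=\{T\in\cB(\cC_1): ATB\neq I\text{ for all }A,B\in\cB(\cC_1)\}.
\]
Clearly $ATB\in\cM$ whenever $T\in\cM$ and $A,B\in\cB(\cC_1)$.

Fix a free ultrafilter $\cU$ on $\mathbb N$. \emph{The symbols $\lim_i$, $\lim_j$, \dots\ always denote limits along $\cU$}, and $\wlim$ denotes a weak limit along $\cU$ in $H$. Limits as $N\to\infty$ or $n\to\infty$ are ordinary ones.

A sequence $(x_i)$ in a Banach space is \emph{$\ell_2$-dominated} if there is $C$ such that $\norm{\sum c_ix_i}\le C(\sum|c_i|^2)^{1/2}$ for all finitely supported scalar sequences $(c_i)$. Such a sequence is weakly null. For $T\in\cB(\cC_1)$, every row and every column of the array $(Te_{ij})$ is $\ell_2$-dominated with $C=\norm{T}$. Consequently, for every bounded sequence $(\eta_j)$ in $H$, the vectors
\begin{equation}\label{vi}
v_i=\wlim_j\,T(e_{ij})\eta_j,\qquad i\geq1,
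\end{equation}
form an $\ell_2$-dominated sequence in $H$.

The next lemma is known; compare \cite[Proposition 2.2]{Arazy80a} and \cite[Section 6]{HSY}.

\begin{lemma}\label{tight}
If $(x_i)$ is $\ell_2$-dominated in $\cC_1$, then $\sup_i\norm{Q_Nx_i}_1\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The supremum is nonincreasing in $N$. If it always exceeds some $\delta>0$, we can choose inductively $N_0<N_1<\cdots$ and indices $i_s$ such that $\norm{d_sx_{i_s}d_s}_1>\delta$, where $d_s=p_{N_s}-p_{N_{s-1}}$. Let $x=\sum_{s\le n}\theta_sx_{i_s}$ with independent uniform random signs $\theta_s$. Then $x_{i_s}=\mathbb E\,\theta_sx$, so (a) gives
\[
n\delta\le\sum_{s\le n}\mathbb E\norm{d_sxd_s}_1\le\mathbb E\norm{x}_1\le C\,\mathbb E\Big\Vert\sum_{s\le n}\theta_se_{i_s}\Big\Vert\le C\sqrt n .
\]
This fails for large $n$.
\end{proof}

\section{Diagonalization of operators on $\cC_1$}\label{sec:diag}

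\begin{proposition}\label{diag}
Let $T\in\cB(\cC_1)$, let $(\xi_n)$ and $(\eta_n)$ be bounded sequences in $H$ with $\wlim_n\xi_n=\wlim_n\eta_n=0$, and put
\[
\alpha=\lim_i\lim_j\,(T(e_{ij})\eta_j|\xi_i).
\]
Then there are $J,K\in\cB(\cC_1)$ such that
\[
\norm{(KTJ-\alpha I)Q_N}\to0\quad\text{as }N\to\infty .
\]
If $\xi_n=\eta_n=e_n$ for all $n$, then in addition $KJ=I$.
\end{proposition}

\begin{proof}
The bounded array $t(i,j,k,l)=(T(e_{ij})\eta_l|\xi_k)$ tends to $0$ along $\cU$ in each variable when the other three are fixed. Put
\[
a_{ik}=\lim_jt(i,j,k,j),\qquad b_{jl}=\lim_it(i,j,i,l),\qquad \beta=\lim_jb_{jj},
\]
and note that $\alpha=\lim_ia_{ii}$. We have $a_{ik}=(v_i|\xi_k)$ with $v_i$ as in \eqref{vi}, and $b_{jl}=(\eta_l|v_j')$ with $v'_j=\wlim_iT(e_{ij})^*\xi_i$. Both $(v_i)$ and $(v'_j)$ are $\ell_2$-dominated. Hence $a_{ik}$ and $b_{jl}$ also tend to $0$ along $\cU$ in each variable separately. For quadruples with $\{i,k\}\cap\{j,l\}=\emptyset$, define
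\[
r(i,j,k,l)=t(i,j,k,l)-
\begin{cases}
a_{ik},& j=l>\max\{i,k\},\\
b_{jl},& i=k>\max\{j,l\},\\
0,&\text{otherwise.}
\end{cases}
\]
The largest value in such a quadruple occurs exactly once, or as $j=l$, or as $i=k$. In all three cases, $r$ tends to $0$ when this value runs along $\cU$ and the remaining entries are fixed.

\emph{Choice of indices.} Consider the five families
\begin{equation}\label{families}
r(i,j,k,l),\quad a_{ik}-\alpha\delta_{ik},\quad b_{jl}-\beta\delta_{jl},\quad (\xi_i|\xi_k)\ \ (i\ne k),\quad(\eta_j|\eta_l)\ \ (j\neq l).
\end{equation}
Suppose that $m_1<\dots<m_{s-1}$ have been chosen. For $m>m_{s-1}$, take the terms of \eqref{families} whose indices lie in $\{m_1,\dots,m_{s-1},m\}$ and include $m$. Their number does not depend on $m$, and each tends to $0$ as $m$ runs along $\cU$. So we can choose $m=m_s$ such that their moduli add up to at most $2^{-s}$. All five families are then absolutely summable over indices from $\{m_1,m_2,\dots\}$.

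From now on, $i,k$ range over $\{m_1,m_3,\dots\}$ and $j,l$ range over $\{m_2,m_4,\dots\}$. Let $Y$ be the closed span of the corresponding $e_{ij}$ in $\cC_1$. The operators $g=\sum_k(\cdot|e_k)\xi_k$ and $h=\sum_l(\cdot|e_l)\eta_l$ on $H$ are bounded, because their Gram matrices have bounded diagonal and absolutely summable off-diagonal entries. Let $J:Y\to\cC_1$ be the inclusion, and define $K:\cC_1\to Y$ by $Kx=g^*xh$. The $(k,l)$ entry of $KTJe_{ij}$ is $t(i,j,k,l)$. If $\xi_n=\eta_n=e_n$ for all $n$, then $KJ=I_Y$.

\emph{The error term.} Define $D\in\cB(Y)$ by
\[
Dx=\sum_{i,j,k,l}r(i,j,k,l)\,e_{ki}xe_{jl}
+\sum_{i,k}(a_{ik}-\alpha\delta_{ik})\,e_{ki}xq_{\max\{i,k\}}
+\sum_{j,l}(b_{jl}-\beta\delta_{jl})\,q_{\max\{j,l\}}xe_{jl}.
\]
This is a combination of contractions with absolutely summable coefficients, and each of these contractions vanishes on $Q_NY$ for large $N$. Hence $\norm{DQ_N|_Y}\to0$. Comparing matrix entries, we find
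\[
(KTJ-D)e_{ij}=
\begin{cases}
\alpha e_{ij},& i<j,\\
\beta e_{ij},& i>j.
\end{cases}
\]
Identify $\cC_1$ with $Y$ by the isometry $e_{st}\mapsto e_{m_{2s-1},m_{2t}}$, which carries $Q_N\cC_1$ into $Q_NY$. On finite matrices, the bounded operator $KTJ-D-\beta I$ is now $\alpha-\beta$ times the triangular projection. By (b), $\alpha=\beta$. Thus $KTJ-\alpha I=D$.
\end{proof}

\begin{corollary}\label{vanish}
Let $T\in\cM$. Then
\begin{itemize}
\item[(1)] $\alpha=0$ in Proposition \ref{diag}, whatever the sequences $(\xi_n)$ and $(\eta_n)$;
\item[(2)] for every bounded sequence $(\eta_j)$ in $H$, the vectors \eqref{vi} satisfy $\lim_i\norm{v_i}=0$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) Suppose that $\alpha\ne0$, and choose $N$ with $\norm{(KTJ-\alpha I)Q_N}<|\alpha|$. Let $w$ be an isometry of $H$ onto $q_NH$, and put $Ax=w^*xw$ and $Bx=wxw^*$. These are contractions with $AB=I$ and $B=Q_NB$, so $\norm{AKTJB-\alpha I}<|\alpha|$. Hence $AKTJB$ is invertible, contrary to $T\in\cM$.

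(2) Each row of $(Te_{ij})$ is weakly null, so subtracting a fixed vector from all $\eta_j$ does not change $v_i$. We may therefore assume that $\wlim_j\eta_j=0$. Take $\xi_i=v_i$, which is weakly null. Then $\alpha=\lim_i\norm{v_i}^2$, and (1) applies.
\end{proof}

\section{The largest ideal of $\cB(\cC_1)$}\label{sec:ideal}

The following lemma passes from matrix coefficients to trace norms. Aligning vectors by the Gram--Schmidt process, as we do in its proof, is a device from \cite{Holub,Friedman,Arazy81}; see also \cite[Section 3]{HSY}.

\begin{lemma}\label{corner}
If $T\in\cM$, then $\lim_i\lim_j\norm{Q_NTe_{ij}}_1\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Write $x_{ij}=Te_{ij}$, and enumerate $\mathbb N^2$ as $(i_m,k_m)_{m\ge1}$. For each $j$, the Gram--Schmidt process gives a unitary $u_j$ on $H$ such that
\[
u_j^*x_{i_m,j}^*e_{k_m}\in p_mH\qquad(1\le m\le j).
\]
Let $y_i$ be the limit of $x_{ij}u_j$, as $j$ runs along $\cU$, in the weak operator topology. For fixed $i$ and $n$, there is $m$ such that $p_nx_{ij}u_j$ lies in the finite-dimensional space $p_n\cC_1p_m$ for all $j\geq m$. Therefore $\lim_j\norm{p_nx_{ij}u_j-p_ny_i}_1=0$. Since $u_j$ is unitary and independent of $i$, it follows that
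\[
\Big\Vert p_n\sum_ic_iy_i\Big\Vert_1=\lim_j\Big\Vert p_n\sum_ic_ix_{ij}\Big\Vert_1\le\norm{T}\Big(\sum_i|c_i|^2\Big)^{1/2}
\]
for all $n$ and all finitely supported $(c_i)$. So $(y_i)$ is an $\ell_2$-dominated sequence in $\cC_1$. In the same way,
\begin{equation}\label{rows}
\lim_j\norm{(p_n-p_N)x_{ij}}_1=\norm{(p_n-p_N)y_i}_1\le\norm{q_Ny_i}_1\qquad(n>N).
\end{equation}
Corollary \ref{vanish}(2), applied to $\eta_j=u_je_k$, gives $\lim_i\norm{y_ie_k}=0$ for every $k$. Since
\[
\norm{q_Ny_i}_1\le\norm{Q_Ny_i}_1+\sum_{k\le N}\norm{y_ie_k},
\]
Lemma \ref{tight} shows that $\lim_i\norm{q_Ny_i}_1\to0$ as $N\to\infty$.

The composition of $T$ with matrix transposition also belongs to $\cM$. Applying the above to it, we get a bounded sequence $(z_i)$ in $\cC_1$ such that $\lim_i\norm{q_Nz_i}_1\to0$ as $N\to\infty$ and
\begin{equation}\label{columns}
\lim_j\norm{x_{ij}(p_n-p_N)}_1\le\norm{q_Nz_i}_1\qquad(n>N).
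\end{equation}
For $n>N$ we have $Q_Nx=(p_n-p_N)xq_N+q_nx(p_n-p_N)+Q_nx$. By \eqref{rows} and \eqref{columns},
\[
\lim_j\norm{Q_Nx_{ij}}_1\le\norm{q_Ny_i}_1+\norm{q_Nz_i}_1+\sup_j\norm{Q_nx_{ij}}_1 .
\]
For fixed $i$, the last term tends to $0$ as $n\to\infty$ by Lemma \ref{tight}, so it can be dropped. Now take $\lim_i$ and let $N\to\infty$.
\end{proof}

Define a linear functional on $\cB(\cC_1)$ by
\[
\tau(T)=\lim_i\lim_j\,(T(e_{ij})e_j|e_i).
\]
Then $\tau(I)=1$, and $\tau$ vanishes on $\cM$ by Corollary \ref{vanish}(1).

\begin{theorem}\label{ideal}
The set $\cM$ consists exactly of the $\cC_1$-strictly singular operators. It is a nonzero proper closed ideal of $\cB(\cC_1)$, and it contains every proper ideal.
\end{theorem}

\begin{proof}
We first show that no $T\in\cM$ is bounded below. Let $\varepsilon>0$. By Lemma \ref{corner}, there are $N$ and indices $i_1<j_1<i_2<j_2<\cdots$ with $\norm{Q_NTe_{i_sj_s}}_1<\varepsilon$ for all $s$. Given $n$, the parallelogram law in the Hilbert--Schmidt class provides signs $\theta_s$ such that
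\[
x=\frac1n\sum_{s=1}^n\theta_se_{i_sj_s}\quad\text{satisfies}\quad\norm{Tx}_2\le\frac{\norm{T}}{\sqrt n}.
\]
We have $\norm{x}_1=1$, whereas \eqref{rank} gives $\norm{Tx}_1\le\varepsilon+\norm{T}\sqrt{2N/n}$. This is less than $2\varepsilon$ for large $n$.

If $T\in\cM$ and $B:\cC_1\to\cC_1$ is an isomorphic embedding, then $TB\in\cM$, so $TB$ is not bounded below. Hence $T$ is $\cC_1$-strictly singular. Conversely, if $ATB=I$, then $B$ is an isomorphic embedding and $T$ is bounded below on its range.

If $S,T\in\cM$ and $A(S+T)B=I$, then $1=\tau(ASB)+\tau(ATB)=0$, which is absurd. Thus $\cM$ is closed under addition, and so it is a proper ideal. It contains every proper ideal, since an operator outside $\cM$ generates $\cB(\cC_1)$ as an ideal. In particular, it contains its own closure. Finally, by \eqref{rank} the range of $I-Q_N$ is isomorphic to a Hilbert space, while $\cC_1$ contains $\ell_1$. Therefore
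\begin{equation}\label{IQ}
I-Q_N\in\cM\qquad(N\geq1),
\end{equation}
and $\cM\ne\{0\}$.
\end{proof}

\section{Commutators on $\cC_1$}\label{sec:comm}

\subsection{Operators with a small compression}

\begin{lemma}\label{shift}
Let $T,J,K\in\cB(\cC_1)$. If $KJ=I$ and $\norm{KTJQ_N}\to0$ as $N\to\infty$, then $T$ is a commutator.
\end{lemma}

\begin{proof}
For $n\ge1$, choose $N_n$ with $\norm{KTJQ_{N_n}}\le2^{-n}$. Choose isometries $w_n$ on $H$ with mutually orthogonal ranges and $w_nH\subset q_{N_n}H$, and put
\[
J_nx=J(w_nxw_n^*),\qquad K_nx=w_n^*(Kx)w_n .
\]
Then $K_mJ_n=\delta_{mn}I$ and $\norm{J_n}\le\norm{J}$, and (a) gives $\sum_{n\ge1}\norm{K_nx}_1\le\norm{Kx}_1$. Hence $P=I-\sum_{n\ge1}J_nK_n$ is a bounded projection with $K_nP=PJ_n=0$ for $n\geq1$. (Series of operators in this proof converge strongly.) Moreover,
\begin{equation}\label{small}
\norm{(I-P)TJ_n}\le\norm{J}\,\norm{KTJ_n}\le2^{-n}\norm{J}\qquad(n\ge1).
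\end{equation}
Put $J_0=K_0=P$, and fix $C$ such that $\norm{J_n}\le C$ for all $n\ge0$ and $\sum_{n\ge0}\norm{K_nx}_1\le C\norm{x}_1$ for all $x$. Define the shifts
\[
R=\sum_{n\ge0}J_{n+1}K_n,\qquad L=\sum_{n\ge0}J_nK_{n+1}.
\]
Multiplying out, we get $LR=I$, $LP=0$ and $RLJ_n=J_n$ for $n\ge2$, as well as
\[
R^k=\sum_{n\ge0}J_{n+k}K_n,\qquad L^k=\sum_{n\ge0}J_nK_{n+k}\qquad(k\geq0).
\]
In particular, $\norm{R^k}\le C^2$.

Let $S=T-PTRL$. For $n\ge2$ we have $SJ_n=(I-P)TJ_n$, so $\sigma=\sum_{n\ge0}\norm{SJ_n}$ is finite by \eqref{small}. Consequently,
\[
\sum_{k\ge0}\norm{R^kSL^kx}_1\le C^2\sum_{n\ge0}\norm{SJ_n}\sum_{k\ge0}\norm{K_{n+k}x}_1\le C^3\sigma\norm{x}_1 .
\]
Thus $W=\sum_{k\ge0}R^kSL^k$ is a bounded operator, and $W-RWL=S$. Since $LR=I$ and $LP=0$,
\[
[L,\,RW-PTR]=W-RWL+PTRL=T. \qedhere
\]
\end{proof}

\begin{corollary}\label{inM}
All operators in $\cM$ are commutators.
\end{corollary}

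\begin{proof}
If $T\in\cM$, then $\tau(T)=0$. Proposition \ref{diag} with $\xi_n=\eta_n=e_n$ gives $J$ and $K$ as required in Lemma \ref{shift}.
\end{proof}

\subsection{Operators which are not scalar modulo $\cM$}

The next lemma is an algebraic form of the $2\times2$ matrix argument in \cite[Section 4]{Dosev} and \cite[Section 4]{DJ}, which goes back to \cite{Apostol}.

\begin{lemma}\label{offdiag}
If $T-\tau(T)I\notin\cM$, then there are $U,V\in\cB(\cC_1)$ with $UV=0$ and $UTV\notin\cM$.
\end{lemma}

\begin{proof}
Suppose not, and put $S=T-\tau(T)I$. Then $USV=UTV\in\cM$ whenever $UV=0$. Proposition \ref{diag} gives $J,K$ with $KJ=I$ and $\norm{KSJQ_N}\to0$. By \eqref{IQ} and the closedness of $\cM$, we have $KSJ\in\cM$. Let $P=I-JK$. Since $KP=PJ=0$, both $KSP$ and $PSJ$ belong to $\cM$. Next, $U=P(I+K)$ and $V=(I-J)P$ satisfy $UV=P(K-J)P=0$, so
\[
USV=PSP+P(KSP)-(PSJ)P-P(KSJ)P\in\cM .
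\]
It follows that $PSP\in\cM$. Hence $S=(JK+P)S(JK+P)\in\cM$, a contradiction.
\end{proof}

Operators as in Lemma \ref{offdiag} are treated in \cite[Section 3]{DJ} by a sequence of similarities. Here they are covered directly by Lemma \ref{shift}.

\begin{corollary}\label{nonscalar}
If $T-\tau(T)I\notin\cM$, then $T$ is a commutator.
\end{corollary}

\begin{proof}
Take $U,V$ from Lemma \ref{offdiag} and $A,B$ with $AUTVB=I$. Replacing $U$ by $AU$ and $V$ by $VB$, we have $UV=0$ and $UTV=I$. Put
\[
J=V,\qquad K=UT-UT^2VU .
\]
Then $KJ=I$ and $KTJ=UT^2V-UT^2V=0$, so Lemma \ref{shift} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The first assertion is Theorem \ref{ideal}, which also identifies the $\cC_1$-strictly singular operators with $\cM$. If $T-\lambda I\in\cM$ for some $\lambda\ne0$, then Theorem \ref{win}, applied to $\cB(\cC_1)/\cM$, shows that $T$ is not a commutator.

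Conversely, suppose that $T-\lambda I\notin\cM$ for every $\lambda\neq0$. If $T-\tau(T)I\notin\cM$, then $T$ is a commutator by Corollary \ref{nonscalar}. Otherwise the hypothesis forces $\tau(T)=0$. Then $T\in\cM$, and $T$ is a commutator by Corollary \ref{inM}. \qed

\begin{thebibliography}{99}

\bibitem{Apostol}
C.~Apostol, \emph{Commutators on $\ell_p$-spaces}, Rev. Roumaine Math. Pures Appl. \textbf{17} (1972), 1513--1534.

\bibitem{Arazy80a}
J.~Arazy, \emph{On large subspaces of the Schatten $p$-classes}, Compositio Math. \textbf{41} (1980), 297--336.

\bibitem{Arazy80b}
J.~Arazy, \emph{A remark on complemented subspaces of unitary matrix spaces}, Proc. Amer. Math. Soc. \textbf{79} (1980), 601--608.

\bibitem{Arazy81}
J.~Arazy, \emph{Basic sequences, embeddings, and the uniqueness of the symmetric structure in unitary matrix spaces}, J. Funct. Anal. \textbf{40} (1981), 302--340.

\bibitem{BP}
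A.~Brown, C.~Pearcy, \emph{Structure of commutators of operators}, Ann. of Math. \textbf{82} (1965), 112--127.

\bibitem{CJZ}
D.~Chen, W.~B.~Johnson, B.~Zheng, \emph{Commutators on $(\sum\ell_q)_p$}, Studia Math. \textbf{206} (2011), no.~2.

\bibitem{CY}
L.~Cheng, Z.~Yu, \emph{Representation of commutators on Schatten $p$-classes}, J. Noncommut. Geom. \textbf{18} (2024), 741--770.

\bibitem{Dosev}
D.~Dosev, \emph{Commutators on $\ell_1$}, J. Funct. Anal. \textbf{256} (2009), 3490--3509.

\bibitem{DJ}
D.~Dosev, W.~B.~Johnson, \emph{Commutators on $\ell_\infty$}, Bull. London Math. Soc. \textbf{42} (2010), 155--169.

\bibitem{DJS}
D.~Dosev, W.~B.~Johnson, G.~Schechtman, \emph{Commutators on $L_p$, $1\le p<\infty$}, J. Amer. Math. Soc. \textbf{26} (2013), 101--127.

\bibitem{Friedman}
Y.~Friedman, \emph{Subspaces of $LC(H)$ and $C_p$}, Proc. Amer. Math. Soc. \textbf{53} (1975), 117--122.

\bibitem{GK}
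I.~C.~Gohberg, M.~G.~Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Transl. Math. Monogr. \textbf{18}, Amer. Math. Soc., 1969.

\bibitem{Holub}
J.~R.~Holub, \emph{On subspaces of separable norm ideals}, Bull. Amer. Math. Soc. \textbf{79} (1973), 446--448.

\bibitem{HSY}
J.~Huang, F.~Sukochev, Z.~Yu, \emph{Arazy-type decomposition theorem for bounded linear operators and commutators on the trace class}, arXiv:2602.09579 (2026).

\bibitem{KP}
S.~Kwapie\'n, A.~Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.

\bibitem{Wielandt}
H.~Wielandt, \emph{\"Uber die Unbeschr\"anktheit der Operatoren der Quantenmechanik}, Math. Ann. \textbf{121} (1949), 21.

\bibitem{Wintner}
A.~Wintner, \emph{The unboundedness of quantum-mechanical matrices}, Phys. Rev. \textbf{71} (1947), 738--739.

\end{thebibliography}

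\end{document}
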